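\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\la{\lambda}
\newcommand\mU{\mathcal{U}}
\newcommand\mW{\mathcal{W}}
\newcommand\mD{\mathcal{D}}
\newcommand\mL{\mathcal{L}}
\newcommand\tM{\overline{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Hypersurfaces with harmonic curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25, 53B25}
\keywords{harmonic curvature, Codazzi tensor, rotation hypersurface}

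\begin{abstract}
A Riemannian manifold has \emph{harmonic curvature} if its Ricci tensor satisfies the Codazzi equation. We classify the hypersurfaces with this property in all spaces of constant curvature, with no assumption on the mean curvature, on the multiplicities of the principal curvatures, or on completeness. Unless its Ricci tensor is parallel, such a hypersurface is a rotation hypersurface of constant scalar curvature or, in a Euclidean space, a cylinder over one.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The Einstein hypersurfaces of space forms were found by Fialkow \cite{Fia}, and those with parallel Ricci tensor are also understood \cite{Rya,GZ}. Locally, a hypersurface of the latter kind has constant curvature, or is a standard product of two spaces of constant curvature, or is a Euclidean cylinder over a surface of constant Gauss curvature. We solve the same classification problem for the following weaker condition.

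\begin{definition*}
A Riemannian manifold has \emph{harmonic curvature} if $\operatorname{div}R=0$ or, equivalently, if
\[
(\nabla_X\Ric)Y=(\nabla_Y\Ric)X\quad\text{for all }X,Y.
\]
\end{definition*}

This is the Yang--Mills equation for the Levi-Civita connection. It forces the scalar curvature to be constant and the metric to be real-analytic \cite{DG}. It holds on every conformally flat manifold of constant scalar curvature and is inherited by Riemannian products. Compact examples with non-parallel Ricci tensor are due to Derdzi\'nski \cite{Der}. See \cite[Chapter~16]{Be} for a survey.

Hypersurfaces with harmonic curvature have been studied since the 1980s under additional hypotheses. \^Omachi \cite{Oma} (in the compact case) and Umehara \cite{Ume} classified those of constant mean curvature. Ki, Nakagawa and Umehara treated the case when no principal curvature is simple, and constructed infinitely many examples with non-parallel Ricci tensor \cite{KNU}; see also \cite{KN}. Recently, Gupta, Arvanitoyeorgos and Statha \cite{GAS} considered the biconservative case, in which the gradient of the mean curvature is a principal direction. In dimension $3$, the condition means conformal flatness together with constant scalar curvature, and such hypersurfaces were investigated by do Rei Filho and Tojeiro \cite{RT}. Our proof includes that dimension, but we claim novelty only for $n\ge4$. There, to the best of our knowledge, the general case has remained open. Its difficulty is that there may be arbitrarily many simple principal curvatures, varying in several independent directions.

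The classification involves two known families; see \cite{KNU,Lei}. We write $\tM^{n+1}(\kappa)$ for the simply connected space form of curvature $\kappa$.

\begin{example}\label{ex:rot}
\emph{Rotation hypersurfaces}. Let $n\ge3$. A rotation hypersurface of $\tM^{n+1}(\kappa)$ in the sense of \cite{dCD} has the metric $ds^2+\varphi(s)^2g_\varepsilon$, where $g_\varepsilon$ has constant curvature $\varepsilon$. Here $\varepsilon=1$ if $\kappa\ge0$, and $\varepsilon\in\{1,0,-1\}$ if $\kappa<0$. Its principal curvatures $\mu_1,\mu_2$, of multiplicities $1$ and $n-1$, satisfy
\[
\kappa+\mu_2^2=(\varepsilon-\dot\varphi^2)\varphi^{-2},\qquad \kappa+\mu_1\mu_2=-\ddot\varphi\,\varphi^{-1}.
\]
Take constants $A$ and $B\ne0$, and a nonconstant positive solution of
\begin{equation}\label{eq:profile}
\dot\varphi^2=\varepsilon-(\kappa+A)\varphi^2-B\varphi^{2-n}
\end{equation}
on an interval where $\mu_2^2=A+B\varphi^{-n}$ is positive. The resulting hypersurface is conformally flat with scalar curvature $n(n-1)(\kappa+A)$, so its curvature is harmonic. The two Ricci eigenvalues differ by $\frac12n(n-2)B\varphi^{-n}$, so the Ricci tensor is not parallel.
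\end{example}

\begin{example}\label{ex:cyl}
\emph{Cylinders}. Let $3\le r<n$, and let $N^r\subset\br^{r+1}$ be as in Example~\ref{ex:rot}, with $\kappa=0$. Then $N^r\times\br^{n-r}\subset\br^{n+1}$ has harmonic curvature and non-parallel Ricci tensor.
\end{example}

Our main result says that there is nothing else.

\begin{theorem}\label{th:main}
Let $M^n\subset\tM^{n+1}(\kappa)$, $n\ge3$, be a connected, smooth, immersed hypersurface with harmonic curvature whose Ricci tensor is not parallel. Then one of the following holds.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $M^n$ lies on a rotation hypersurface from Example~\ref{ex:rot}.
\item $\kappa=0$, and $M^n$ lies on a cylinder from Example~\ref{ex:cyl}.
\end{enumerate}
\end{theorem}

\begin{corollary*}
If $\kappa\ne0$, a connected hypersurface of $\tM^{n+1}(\kappa)$, $n\ge3$, with harmonic curvature is locally conformally flat or has parallel Ricci tensor.
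\end{corollary*}

The mean curvature is nonconstant in both examples, so we recover the fact that harmonic curvature and constant mean curvature imply parallel Ricci tensor. The theorem also settles the biconservative case. In our examples (put $r=n$ in Example~\ref{ex:rot}), biconservativity reads $3\mu_1+(r-1)\mu_2=0$. Since the scalar curvature is constant and $\mu_2$ is not, this holds exactly when $r=4$ and $A=0$, in which case $\mu_1=-\mu_2$. These hypersurfaces (cf.\ \cite{FHYZ}) have to be added as exceptions to \cite[Theorem~1.4]{GAS}, which asserts that the mean curvature is constant.

Our strategy comes from the classification of weakly Einstein hypersurfaces by Kim, Nikolayevsky and Park \cite{KNP}. They use an algebraic identity to limit the number of principal curvatures, note that all of them are constant along any multiple eigendistribution, and then differentiate in the simple directions until the Gauss and Codazzi equations become contradictory. For harmonic curvature there is no pointwise identity to start from, so we extract one from the Gauss equations. In place of their computer-aided elimination, we encode the unknowns in one rational function of an auxiliary variable. The vector fields used to differentiate that function are of L\"owner type, and their commutation relation is a form of the Gibbons--Tsarev compatibility condition \cite{GT}.

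\section{Preliminaries}
\label{s:pre}

Let $M^n\subset\tM^{n+1}(\kappa)$, $n\ge3$, have harmonic curvature. Let $S$ be its shape operator, $\sigma_k$ the elementary symmetric functions of the principal curvatures, and $H=\sigma_1=\Tr S$. Then $\Ric=(n-1)\kappa\id+HS-S^2$, and $\sigma_2$ is constant.

Every point of an open dense subset of $M^n$ has a connected neighbourhood $\mU$ on which the rank $r$ of $S$ and the multiplicities of its eigenvalues are constant. We work on such a set $\mU$ and shrink it whenever convenient. Take a smooth orthonormal frame with $Se_i=\la_ie_i$. The tensor
\[
S_{ijk}=\langle(\nabla_{e_k}S)e_i,e_j\rangle=e_k(\la_i)\delta_{ij}+(\la_i-\la_j)\langle\nabla_{e_k}e_i,e_j\rangle
\]
is totally symmetric, and the Codazzi equation for $\Ric$ becomes
\[
(\la_i-\la_k)S_{ijk}=\la_ie_k(H)\delta_{ij}-\la_ke_i(H)\delta_{kj}.
\]
The two formulas together give $S_{ijk}=0$ for pairwise distinct $i,j,k$, and
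\begin{equation}\label{eq:basic}
(\la_i-\la_k)\,e_k(\la_i)=\la_i\,e_k(H),\qquad i\ne k.
\end{equation}
Let $\mu_1,\dots,\mu_q$ be the distinct principal curvatures, with multiplicities $p_a$ and eigendistributions $L_a$. For sections $X$ of $L_a$ and $Y$ of $L_b$, where $a\ne b$, we obtain
\begin{equation}\label{eq:conn}
\nabla_XY\equiv-\frac{\mu_a\,Y(H)}{(\mu_a-\mu_b)^2}\,X \pmod{L_b}.
\end{equation}

\begin{lemma}\label{l:null}
Suppose that $r\ge2$ on $\mU$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $p_b>1$ or $\mu_b=0$, then all the principal curvatures are constant along $L_b$.
\item If $r<n$, then $\kappa=0$ and $\mU$ is locally a cylinder $N^r\times\br^{n-r}$, where $N^r\subset\br^{r+1}$ has harmonic curvature and invertible shape operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k\in L_b$. If $\mu_b\ne0$ and $p_b>1$, then \eqref{eq:basic} with $\la_i=\la_k$ gives $e_k(H)=0$. If $\mu_b=0$, then \eqref{eq:basic} gives $e_k(\la_i)=e_k(H)$ whenever $\la_i\ne0$. Summing, we get $e_k(H)=r\,e_k(H)$, and again $e_k(H)=0$. In both cases \eqref{eq:basic} shows that $e_k(\mu_a)=0$ for $a\ne b$, and then $e_k(H)=0$ yields $e_k(\mu_b)=0$. This proves (a).

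By (a) and \eqref{eq:conn}, the distribution $\ker S$ is parallel. A plane spanned by a vector in $\ker S$ and a vector orthogonal to $\ker S$ therefore has zero curvature. By the Gauss equation its curvature is $\kappa$, so $\kappa=0$. Finally, a parallel distribution annihilated by $S$ is constant in $\br^{n+1}$. This proves (b).
\end{proof}

For the rest of this section, and in Sections~\ref{s:flat} and~\ref{s:nonflat}, we assume that \emph{$S$ is invertible and $q\ge3$}. Changing notation, let $e_a$ be a unit section of $L_a$, and put
\[
v_a=e_a(H),\qquad \gamma_a^b=-\frac{\mu_av_b}{(\mu_a-\mu_b)^2}\quad(a\ne b).
\]
We may assume that each $v_a$ vanishes either nowhere or identically. We call the index $a$ \emph{active} in the first case and \emph{inactive} in the second. By Lemma~\ref{l:null}, $p_b=1$ for an active $b$. For such $b$, equation \eqref{eq:basic} gives
\begin{equation}\label{eq:dmu}
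e_b(\mu_a)=\frac{\mu_av_b}{\mu_a-\mu_b}\quad(a\ne b),\qquad
e_b(\mu_b)=v_b-\sum_{a\ne b}\frac{p_a\mu_av_b}{\mu_a-\mu_b}.
\end{equation}
Computing the curvature from \eqref{eq:conn}, we get the Gauss equations
\begin{gather}
\kappa+\mu_a\mu_b=-e_a(\gamma_b^a)-e_b(\gamma_a^b)-(\gamma_b^a)^2-(\gamma_a^b)^2-\sum_{d\ne a,b}\gamma_a^d\gamma_b^d,\label{eq:gauss}\\
e_d(\gamma_a^b)=(\gamma_d^b-\gamma_a^b)\gamma_a^d.\label{eq:darboux}
\end{gather}
Here \eqref{eq:gauss} holds for all $a\ne b$. Equation \eqref{eq:darboux} is $\langle R(e_a,e_d)e_b,e_a\rangle=0$, for pairwise distinct $a,b,d$ with $b,d$ active. The components of the connection inside a multiple eigendistribution contribute to neither equation.

At least one index is active, since otherwise \eqref{eq:gauss} would give $\mu_1\mu_2=\mu_1\mu_3$.

Let $b\ne d$ be active. Choose a third index $a$, divide \eqref{eq:darboux} by $\gamma_a^b$ and use \eqref{eq:dmu}. With $h=\mu_b-\mu_d$ we find
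\[
\frac{e_d(v_b)}{v_b}+\frac{(\mu_b+\mu_d)v_d}{h(\mu_a-\mu_d)}=-\frac{\mu_dv_d}{h^2}+\frac{(\mu_b+\mu_d)v_d}{h(\mu_a-\mu_d)},
\]
that is,
\begin{equation}\label{eq:dv}
e_d(v_b)=-\frac{\mu_dv_bv_d}{(\mu_b-\mu_d)^2}.
\end{equation}

The next lemma is the algebraic identity on which the proof rests. For every index $a$, set
\[
P_a=\frac{v_a(v_a-e_a(\mu_a))}{\mu_a}-\sum_{d\ne a}\frac{v_d^2}{\mu_a-\mu_d},\qquad
Q_a=\sum_{d\ne a}\frac{v_d^2}{(\mu_a-\mu_d)^2}-\frac{e_a(v_a)}{\mu_a}.
\]

\begin{lemma}\label{l:poly}
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $a,b$ we have
\begin{equation}\label{eq:key}
2(P_a-P_b)-(\mu_a-\mu_b)(Q_a+Q_b)=(\mu_a-\mu_b)^3\Big(1+\frac{\kappa}{\mu_a\mu_b}\Big).
\end{equation}
\item If $\kappa\ne0$, then $q=3$.
\item Put $\alpha=\kappa/(2\mu_1\mu_2\mu_3)$ and $\tau=\mu_1+\mu_2+\mu_3$. There is a polynomial
\[
P(x)=\alpha x^4-(1+2\alpha\tau)x^3+(\text{terms of degree at most }2),
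\]
with coefficients smooth on $\mU$, such that $P(\mu_a)=P_a$ and $P'(\mu_a)=Q_a$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s=\mu_a-\mu_b\ne0$. From \eqref{eq:dmu},
\[
\frac{e_b(\gamma_a^b)+(\gamma_a^b)^2}{\mu_a\mu_b}=\frac{3v_b^2}{s^4}+\frac{2v_b(v_b-e_b(\mu_b))}{\mu_bs^3}-\frac{e_b(v_b)}{\mu_bs^2},
\]
and both sides vanish if $b$ is inactive. For $d\ne a,b$, put $y=\mu_a-\mu_d$ and $z=\mu_b-\mu_d$. Then
\[
\frac{\gamma_a^d\gamma_b^d}{\mu_a\mu_b}=\frac{v_d^2}{y^2z^2}=\frac{v_d^2}{s^2}\Big(\frac1{y^2}+\frac1{z^2}\Big)+\frac{2v_d^2}{s^3}\Big(\frac1y-\frac1z\Big).
\]
Sum over $d\neq a,b$. Completing the sums to those in $P_a,P_b,Q_a,Q_b$ produces the correction $-3(v_a^2+v_b^2)s^{-4}$, which cancels the other terms containing $s^{-4}$. Thus \eqref{eq:gauss}, divided by $\mu_a\mu_b$, becomes \eqref{eq:key}.

(b) Suppose $q\ge4$. The vectors $(\mu_a^k)_{a=1}^q$, $k=-1,0,1,2$, are linearly independent. Choose $\xi,\eta\in\br^q$ such that, for these four values of $k$,
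\[
\sum_a\xi_a\mu_a^k=\delta_{k,2},\qquad \sum_a\eta_a\mu_a^k=\delta_{k,-1}.
\]
Multiply \eqref{eq:key} by $\xi_a\eta_b$ and sum over $a,b$. Every term that is affine in one of the indices (of the form $f_a$, $f_a\mu_b$, $f_b$ or $\mu_af_b$) sums to zero. Only $\kappa(\mu_a^2\mu_b^{-1}-\mu_b^2\mu_a^{-1})$ remains, and its sum is $\kappa$. Hence $\kappa=0$.

(c) Replace $P_a,Q_a$ on the left of \eqref{eq:key} by the values and derivatives of a polynomial. The result is $0$ for a polynomial of degree at most $2$, is $-s^3$ for $x^3$, and is $-2(\mu_a+\mu_b)s^3$ for $x^4$. In view of (b), the polynomial $\alpha x^4-(1+2\alpha\tau)x^3$ therefore gives a solution of \eqref{eq:key}. Subtract it, and then subtract a polynomial of degree at most $2$, to get a solution $\tilde P_a,\tilde Q_a$ of the homogeneous system with $\tilde P_1=\tilde P_2=\tilde P_3=0$. The equations for pairs from $\{1,2,3\}$ give $\tilde Q_1=\tilde Q_2=\tilde Q_3=0$. For $d>3$ we get $2\tilde P_d=(\mu_d-\mu_a)\tilde Q_d$ with $a=1,2$, so $\tilde P_d=\tilde Q_d=0$.
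\end{proof}

We now consider rational functions of an auxiliary variable $x$ whose coefficients are smooth functions on $\mU$. A prime denotes $\partial/\partial x$, and vector fields on $\mU$ act with $x$ fixed. Define
\[
\rho=P(x)+\sum_d\frac{v_d^2}{x-\mu_d},\qquad w=\frac{\det(x\id-S)}{x^{n-1}},\qquad \Phi=\rho w,\qquad \Psi=\frac{\Phi'}{w}.
\]
By Lemma~\ref{l:poly}(c), $\rho$ vanishes to order at least $2$ at every inactive $\mu_a$. At an active $\mu_b$, with $s=x-\mu_b$,
\begin{equation}\label{eq:laurent}
\rho=\frac{v_b^2}{s}+\frac{v_b(v_b-e_b(\mu_b))}{\mu_b}-\frac{e_b(v_b)}{\mu_b}\,s+O(s^2).
\end{equation}
For an active $b$, put
\[
X_b=\frac{xv_b}{x-\mu_b},\qquad \mD_b=e_b+X_b\frac{\partial}{\partial x},\qquad \mL_bF=\mD_bF-X_b'F.
\]
The first equation of \eqref{eq:dmu} says that $e_b(\mu_a)=X_b(\mu_a)$. Hence
\begin{equation}\label{eq:marked}
\mD_b(x-\mu_a)=-\frac{\mu_bv_b\,(x-\mu_a)}{(x-\mu_b)(\mu_a-\mu_b)},\qquad a\ne b.
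\end{equation}

\begin{lemma}\label{l:flow}
Let $b$ be active, and put $Z_b=\mL_b\rho$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Z_b=e_b(\alpha)\prod_{a\ne b}(x-\mu_a)^2$. In particular, $Z_b=0$ if $\kappa=0$.
\item $\mD_bw=-X_b'w$. Consequently $\mD_b(F'/w)=(\mD_bF)'/w$ for every $F$, and
\[
\mD_b\Phi=wZ_b,\qquad \mD_b\Psi=(wZ_b)'/w.
\]
\item With $\beta=-(n-1)\rho(0)$ and some functions $\psi_0,\psi_1$ on $\mU$,
\begin{equation}\label{eq:Psi}
\Psi=5\alpha x^3+\big(\alpha(H-8\tau)-4\big)x^2+\psi_1x+\psi_0+\frac\beta x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that $Z_b$ is a polynomial. Its poles can only be at the active $\mu_a$. At $\mu_b$, write \eqref{eq:laurent} as $\rho=v_b^2s^{-1}+\rho_0+\rho_1s+O(s^2)$, and use $X_b=v_b+\mu_bv_bs^{-1}$. The polar part of $Z_b$ is
\[
\big(v_b^2e_b(\mu_b)-v_b^3+\mu_bv_b\rho_0\big)s^{-2}+\big(2v_be_b(v_b)+2\mu_bv_b\rho_1\big)s^{-1}=0.
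\]
At an active $\mu_a$, $a\ne b$, equation \eqref{eq:marked} shows that the pole is at most simple, with residue $e_b(v_a^2)-2X_b'(\mu_a)v_a^2$. This vanishes by \eqref{eq:dv}.

Next we show that $Z_b$ vanishes to order at least $2$ at $\mu_a$ for every $a\ne b$. If $a$ is inactive, this follows from \eqref{eq:marked}, since $\rho$ has such a zero. Let $a$ be active, and put $h=\mu_b-\mu_a$. By \eqref{eq:dv} and \eqref{eq:marked},
\[
\mD_aX_b=\frac{xv_av_b}{x-\mu_b}\Big(\frac{\mu_b}{h(x-\mu_a)}-\frac{\mu_a}{h^2}\Big).
\]
This and the symmetric formula give $\mD_aX_b-\mD_bX_a=\gamma_a^bX_a-\gamma_b^aX_b$. Moreover, $[e_a,e_b]=\gamma_a^be_a-\gamma_b^ae_b$ by \eqref{eq:conn}. Therefore
\[
[\mD_a,\mD_b]=\gamma_a^b\mD_a-\gamma_b^a\mD_b.
\]
Since $[\mD_b,F\partial_x]=(\mL_bF)\partial_x$, the Jacobi identity yields
\[
\mL_aZ_b+\gamma_b^aZ_b=\mL_bZ_a+\gamma_a^bZ_a.
\]
The right-hand side has no pole at $\mu_a$. The polar part of the left-hand side there is
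\[
\mu_av_a\Big(\frac{Z_b(\mu_a)}{(x-\mu_a)^2}+\frac{2Z_b'(\mu_a)}{x-\mu_a}\Big),
\]
so $Z_b(\mu_a)=Z_b'(\mu_a)=0$.

Finally, $\deg Z_b\le4$, and the coefficient of $x^4$ is $e_b(\alpha)$. If $\kappa\ne0$, then $q=3$ and the formula follows. If $\kappa=0$, then $Z_b$ has degree less than $4$ and at least two double zeros, so $Z_b=0$.

(b) With $s=x-\mu_b$, equation \eqref{eq:marked} gives
\[
\frac{\mD_bw}{w}=\frac{\mu_bv_b}{s^2}+\frac1s\Big(v_b-e_b(\mu_b)-\sum_{a\ne b}\frac{p_a\mu_bv_b}{\mu_a-\mu_b}-(n-1)v_b\Big).
\]
The bracket vanishes by \eqref{eq:dmu}, and $\mu_bv_bs^{-2}=-X_b'$. The other assertions follow, because $(\mD_bF)'=\mD_b(F')+X_b'F'$.

(c) The function $\Phi$ has poles only at $0$ and $\infty$. For active $b$, both $e_b(\Phi)$ and $wZ_b$ are regular at $\mu_b$. By (b), so is $X_b\Phi'$, whence $\Phi'(\mu_b)=0$. At an inactive $\mu_a$, the function $\Phi$ vanishes to order at least $p_a+2$. Hence $\Psi$ also has poles only at $0$ and $\infty$. At $0$, the function $w$ has a pole of order exactly $n-1$, so $\Psi=\beta/x+O(1)$. At $\infty$ we have $w=x-H+O(x^{-1})$ and $\Phi=\alpha x^5-(1+2\alpha\tau+\alpha H)x^4+O(x^3)$. This gives \eqref{eq:Psi}.
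\end{proof}

The proof of Theorem~\ref{th:main} is now divided according to the number of distinct nonzero principal curvatures. Section~\ref{s:two} deals with at most two, which is where the examples arise. Three or more are excluded in Section~\ref{s:flat} for $\kappa=0$, and in Section~\ref{s:nonflat} for $\kappa\ne0$. Section~\ref{s:proof} passes from a dense open subset to the whole of $M^n$.

\section{Hypersurfaces having at most 2 nonzero principal curvatures}
\label{s:two}

This case is essentially known, and we record what will be needed. Suppose that $S$ has at most two distinct nonzero eigenvalues on $\mU$.

If $r\le1$, then $\mU$ has constant curvature. If $r=2$, then by Lemma~\ref{l:null}(b) it is locally a cylinder over a surface, whose Gauss curvature $\sigma_2$ is constant. If no nonzero eigenvalue is simple and $r\ge2$, then all the principal curvatures are constant by Lemma~\ref{l:null}(a), and $\nabla S=0$ by \eqref{eq:conn}. In each of these cases the Ricci tensor is parallel on $\mU$.

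In the only remaining case, $r\ge3$ and the nonzero principal curvatures are a simple one, $\mu_1$, and another one, $\mu_2$, of multiplicity $r-1$. The next lemma covers this case, but also allows $\mu_1$ to vanish. Here and below, $N^r\times\br^{n-r}$ means just $N^n\subset\tM^{n+1}(\kappa)$ when $r=n$, and $\kappa=0$ when $r<n$.

\begin{lemma}\label{l:rot}
Let $\mW\subset M^n$ be a connected open set that is locally of the form $N^r\times\br^{n-r}$, $r\ge3$. Suppose that $N^r$ has principal curvatures $\mu_1,\mu_2$ of multiplicities $1,r-1$, and that $\delta=\mu_2(\mu_2-\mu_1)$ vanishes nowhere on $\mW$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Each $N^r$ lies on a rotation hypersurface. If its Ricci tensor is not parallel, it is as in Example~\ref{ex:rot}.
\item There is a constant $C$ such that $\|\nabla\log|\delta|\|^2\le r^2\big(C|\delta|^{2/r}+|\kappa|\big)$ on $\mW$.
\end{enumerate}
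\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:s2}
\sigma_2=(r-1)\big(\tfrac r2\mu_2^2-\delta\big).
\end{equation}
As $\sigma_2$ is constant and $\mu_2\ne0$, the function $\mu_1$ is a function of $\mu_2$. By \cite[Theorem~4.2]{dCD}, a hypersurface of dimension $r\ge3$ having a nonzero principal curvature of multiplicity $r-1$, whose remaining principal curvature is a function of that one and differs from it, lies on a rotation hypersurface. Write $\sigma_2=\frac12r(r-1)A$. Constancy of the scalar curvature integrates to \eqref{eq:profile}, with $r$ in place of $n$, and \eqref{eq:s2} gives $\delta=\frac r2B\varphi^{-r}$. So $B\ne0$. If $\varphi$ is constant, then the Ricci tensor is parallel. This proves (a).

For (b), put $\gamma=\dot\varphi/\varphi$. Then $\dot\delta=-r\gamma\delta$ and $\kappa+\mu_2^2+\gamma^2=\varepsilon\varphi^{-2}$. The function $(\kappa+\mu_2^2+\gamma^2)|\delta|^{-2/r}$ is well defined on $\mW$ and locally constant, so it equals a constant $C$. Hence $\gamma^2\le C|\delta|^{2/r}+|\kappa|$.
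\end{proof}

\section{A Euclidean hypersurface cannot have 3 or more nonzero principal curvatures}
\label{s:flat}

Let $\kappa=0$. By Lemma~\ref{l:null}(b), we may split off the flat factor and assume that $S$ is invertible and $q\ge3$. Fix an active index $b$. We have $\alpha=0$, so
\[
\Phi=-x^4+O(x^3),\qquad \Psi=-4x^2+\psi_1x+\psi_0+\beta/x,\qquad \mD_b\Phi=0.
\]

Define $\Phi_0=\Phi$ and $\Phi_{j+1}=\Phi_j'/w$, so that $\Phi_1=\Psi$. By Lemma~\ref{l:flow}(b), $\mD_b\Phi_j=0$ for all $j$. If $\Phi_j$ is regular at $\mu_b$, then this equation forces $\Phi_j'(\mu_b)=0$. Since $w$ has a simple zero at $\mu_b$, the function $\Phi_{j+1}$ is then regular there too. Thus no $\Phi_j$ has a pole at $\mu_b$.

Now fix a point of $\mU$ and let $x$ be complex. Near $\mu_b$ choose a holomorphic coordinate $z$, vanishing at $\mu_b$, with $w\,dx=d(z^2)$. Then $\Phi_j=(\frac1{2z}\frac d{dz})^j\Phi$. An odd power of $z$ in the Taylor series of $\Phi$ would give a pole of some $\Phi_j$. Hence $\Phi$ and $\Psi$ are invariant under the local involution $\iota\colon z\mapsto-z$, as is the form $w\,dx$.

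Suppose that $\beta=0$. Then $\Psi$ is a quadratic polynomial, so $\iota(x)=2\mu_b-x$. But $w\,dx$ has a pole at $0$ and none at $2\mu_b$, a contradiction.

So $\beta\ne0$, and $\Psi$ is a rational function of degree $3$. The $\iota$-invariant rational functions form a proper subfield of $\bc(x)$ that contains $\bc(\Psi)$. Since $[\bc(x):\bc(\Psi)]=3$ is prime, this subfield is $\bc(\Psi)$. Therefore $\Phi=F(\Psi)$ for a rational function $F$. As $\Phi$ is finite wherever $\Psi$ is, $F$ is a polynomial. Comparison at infinity gives
\[
\Phi=-\tfrac1{16}\Psi^2+F_1\Psi+F_0
\]
with constants $F_0,F_1$. Hence $\Phi$ has a double pole at $0$. On the other hand, $\rho(0)\ne0$ because $\beta\neq 0$, so this pole has order $n-1$. It follows that $n=q=3$.

To exclude this last possibility we use the signs of the residues of $\rho$. Differentiating the last formula gives $w=(-\frac18+F_1/\Psi)\Psi'$. The function $\Psi$ has a zero in $\bc\setminus\{0\}$, where $w$ is regular, so $F_1=0$. Thus $w=x-\sigma_1+\sigma_2x^{-1}-\sigma_3x^{-2}$ has the rational primitive $\Lambda=-\Psi/8$. Consequently
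\[
\sigma_2=0,\qquad \Lambda=\tfrac12x^2-\sigma_1x+\sigma_3x^{-1}+\mathrm{const},\qquad \Phi=F_0-4\Lambda^2,
\]
where the constants are real. Since $\sum\mu_a^{-1}=0$, we can choose the unit normal and the labelling so that $\mu_1<0<\mu_2<\mu_3$. Then $|\mu_1|<\mu_2$, so all the sums $\mu_a+\mu_d$, $a\ne d$, are positive. Using $\sigma_2=0$ we get $\Lambda(\mu_a)=\frac32\mu_a^2-2\sigma_1\mu_a+\mathrm{const}$, and then
\[
\Lambda(\mu_a)-\Lambda(\mu_d)=-\frac{(\mu_a-\mu_d)^3}{2(\mu_a+\mu_d)}.
\]
So $\Lambda(\mu_2)$ lies strictly between $\Lambda(\mu_1)$ and $\Lambda(\mu_3)$.

For every $a$, active or not, $\Phi(\mu_a)=v_a^2w'(\mu_a)$. The signs of $w'(\mu_1),w'(\mu_2),w'(\mu_3)$ are $+,-,+$. Hence $\Phi(\mu_1)\ge0$, $\Phi(\mu_2)\le0$ and $\Phi(\mu_3)\ge0$. This contradicts the strict concavity of $F_0-4\Lambda^2$ as a function of $\Lambda$.

\section{A hypersurface in a non-flat space form cannot have 3 or more principal curvatures}
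\label{s:nonflat}

Let $\kappa\ne0$ and $q\ge3$. Then $r\ge2$, so $S$ is invertible by Lemma~\ref{l:null}(b), and $q=3$ by Lemma~\ref{l:poly}(b).

Regard $\sigma_2=\frac12\big((\sum p_a\mu_a)^2-\sum p_a\mu_a^2\big)$ as a quadratic form in $\mu=(\mu_1,\mu_2,\mu_3)$. It is nondegenerate, so all its complex level sets are irreducible. Let $c_0$ be its constant value on $\mU$. The map $\mu$ takes $\mU$ into the quadric $\{\sigma_2=c_0\}$. We distinguish two cases according to the number of active indices, which is at least one.

\subsection{Case 1. One active index}
Let the active index be $1$, and write $v=v_1$ and $s_j=\mu_j-\mu_1$ for $j=2,3$. By \eqref{eq:dmu},
\[
P_j=-\frac{v^2}{s_j},\qquad Q_j=\frac{v^2}{s_j^2},\qquad P_1=v^2\Big(\frac{n-1}{\mu_1}+\frac{p_2}{s_2}+\frac{p_3}{s_3}\Big).
\]
Put $k=1+\kappa/(\mu_2\mu_3)$. Equation \eqref{eq:key} for the pair $(2,3)$ gives $v^2=-k(s_2s_3)^2$. For the pairs $(j,1)$ it gives
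\[
s_j^2\Big(1+\frac\kappa{\mu_1\mu_j}\Big)+\frac{3v^2}{s_j^2}+\frac{2P_1}{s_j}=-Q_1,\qquad j=2,3.
\]
Subtract these two equations and multiply by $\mu_1/(s_2-s_3)$. Substituting for $v^2$, $P_1$ and $\kappa=(k-1)\mu_2\mu_3$, we obtain $kT=s_2s_3$, where
\[
T=(2n-1)s_2s_3+2\mu_1\big((p_3+2)s_2+(p_2+2)s_3\big).
\]
In particular, $T\ne0$ on $\mU$, and
\begin{equation}\label{eq:J}
J:=\frac{\mu_2\mu_3(s_2s_3-T)}{T}=\kappa.
\end{equation}
The rational function $J$ of $\mu$ is homogeneous of degree $2$.

There is one more first integral. The residue of $w$ at $0$ is $\sigma_2=c_0$, so $w$ has the primitive $\Lambda=c_0\log|x|+\Lambda_0$, where $\Lambda_0$ is a Laurent polynomial with no constant term. The function $\mD_1\Lambda$ is rational in $x$, and its $x$-derivative is $\mD_1w+X_1'w=0$. So it does not depend on $x$. As $e_1(\Lambda(\mu_j))=(\mD_1\Lambda)(\mu_j)$, the function
\[
I=\Lambda(\mu_2)-\Lambda(\mu_3)=c_0\log|t|+\Lambda_0(\mu_2)-\Lambda_0(\mu_3),\qquad t=\mu_2/\mu_3,
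\]
is constant along the integral curves of $e_1$. We restrict attention to one such curve. It can be parametrised by $t$, because $e_1(\log|t|)=v(s_2^{-1}-s_3^{-1})\ne0$.

Suppose that $c_0\ne0$. The function $J$ is not identically $\kappa$ on the quadric $\{\sigma_2=c_0\}$. Otherwise homogeneity would give $J=\kappa\sigma_2/c_0$ identically, whereas $J$ vanishes on the plane $\mu_2=0$ and $\sigma_2$ does not. (The form $T$ is nonzero on that plane, where its coefficient of $\mu_1s_3$ is the odd number $2p_2+5-2n$.) By \eqref{eq:J}, the image of our curve therefore lies on an algebraic curve, and the $\mu_a$ are algebraic functions of $t$. Since $I$ is constant, $\log|t|$ is algebraic too, which is absurd.

Hence $c_0=0$. Now $I$ is also rational and homogeneous of degree $2$. The ratio $I/J$ is constant on an arc of the projective conic $\{\sigma_2=0\}$, and so on the whole conic. Parametrise the conic by $\mu_3=1$ and $\mu_2=t$, solving $\sigma_2=0$ for $\mu_1$. At $t=1$ we have $\mu_1=1-n/2$ and $s_2=s_3=n/2$. So $I=\int_1^tw\,dx$ has a zero at $t=1$ of order exactly $p_2+p_3+1=n$.

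At the same point, $s_2s_3-T=n(n-3)$, which is nonzero for $n\ge4$. For $n=3$, on the conic we have
\[
s_2s_3-T=2\mu_1(4\mu_1+\mu_2+\mu_3)=\frac{2\mu_1(\mu_2-\mu_3)^2}{\mu_2+\mu_3},
\]
which has a zero of order $2$. In both cases the order of $J$ at $t=1$ is less than $n$. Thus $I/J$ vanishes at $t=1$ without vanishing identically, a contradiction.

\subsection{Case 2. At least two active indices}
Let $1$ and $2$ be active, so that $p_1=p_2=1$ and $p_3=n-2$. By \eqref{eq:dmu}, for $b=1,2$ and any function $f$ of $\mu$ we have $e_b(f)=v_bV_bf$. Here $V_b$ is the rational vector field on the $\mu$-space given by
\[
V_b\mu_a=\frac{\mu_a}{\mu_a-\mu_b}\quad(a\ne b),\qquad V_bH=1.
\]
The fields $V_1,V_2$ are linearly independent, since $V_1H=V_2H=1$ while $V_1\mu_3\ne V_2\mu_3$. Therefore $\mu(\mU)$ contains an open subset of the quadric $\{\sigma_2=c_0\}$. In particular, we may assume that $\mu_1+\mu_2\ne0$ on $\mU$.

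We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Suppose that a sum of homogeneous rational functions of $\mu$, whose denominators are products of linear forms, vanishes on $\mu(\mU)$. Then its part of the highest degree vanishes on the cone $\{\sigma_2=0\}$.
\end{enumerate}
Indeed, the sum vanishes on the whole quadric by irreducibility. A nonzero point of the cone is a limit, as $t\to\infty$, of points $z_t$ with $\sigma_2(z_t)=c_0t^{-2}$. It remains to evaluate the sum at $tz_t$ and divide by the highest power of $t$.

Let $\Pi=(x-\mu_1)(x-\mu_2)(x-\mu_3)$. Take the residue at $x=\mu_b$ in the equation $\mD_b\Psi=Z_b'+Z_bw'/w$ of Lemma~\ref{l:flow}(b). By Lemma~\ref{l:flow}(a), we get
\begin{equation}\label{eq:R1}
\mu_b\Psi'(\mu_b)=(V_b\alpha)\,\Pi'(\mu_b)^2,\qquad b=1,2.
\end{equation}
Next, evaluate $Z_1=\mL_1\rho$ at $x=0$, where $X_1=0$ and $X_1'=-v_1/\mu_1$. This gives
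\begin{equation}\label{eq:R2}
\frac{e_1(\beta)}{v_1}+\frac\beta{\mu_1}=-(n-1)(V_1\alpha)\,\mu_2^2\mu_3^2.
\end{equation}
By \eqref{eq:Psi}, the equations \eqref{eq:R1} are linear in $\psi_1$ and $\beta$. Eliminating $\psi_1$, we find
\begin{equation}\label{eq:beta}
\beta=\beta_0+\kappa\beta_1,\qquad \beta_0=\frac{8\mu_1^2\mu_2^2}{\mu_1+\mu_2},
\end{equation}
where $\beta_1$ is a rational function of $\mu$, homogeneous of degree $1$, whose denominator is a product of linear forms.

First let $n\ge4$. Substitute \eqref{eq:beta} into \eqref{eq:R2}. The terms containing $\kappa$ have degree $0$, and the others have degree $2$. So by $(*)$ we have $(V_1+\mu_1^{-1})\beta_0=0$ on the cone, that is,
\[
\frac{2V_1\mu_1+1}{\mu_1}+\frac{2}{\mu_2-\mu_1}-\frac{V_1(\mu_1+\mu_2)}{\mu_1+\mu_2}=0.
\]
Let $\mu$ tend along the cone to its point $(0,\frac{3-n}2,1)$. Then $V_1\mu_1\to2-n$, so the first term is unbounded, while the other two remain bounded. This is a contradiction.

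Now let $n=3$. The degree $2$ part then vanishes on the cone, so we need $\beta$ exactly. We have $H=\tau=\sigma_1$, $\alpha=\kappa/(2\sigma_3)$ and $V_b\sigma_3=-\sigma_3/\mu_b$, whence $V_b\alpha=\alpha/\mu_b$. By \eqref{eq:R1}, the polynomial $x^2\Psi'-\alpha\Pi'^2$ vanishes at $\mu_1$ and $\mu_2$. By \eqref{eq:Psi}, it equals
\[
6\alpha x^4-(8+2\alpha\sigma_1)x^3+(\cdots)x^2+4\alpha\sigma_1c_0x-\beta-\alpha c_0^2.
\]
It can therefore be written as $(6\alpha x-8+4\alpha\sigma_1)\Pi+\theta(x-\mu_1)(x-\mu_2)$. The coefficients of $x$ give $\theta=-c_1/(\mu_1+\mu_2)$, where $c_1=3\kappa+8c_0$ is a constant. The constant terms, together with $\mu_1\mu_2=c_0-\mu_3(\mu_1+\mu_2)$, give
\[
\beta=-8\sigma_3+2\kappa\sigma_1-c_1\mu_3+\frac{c_0c_1}{\mu_1+\mu_2}-\frac{\kappa c_0^2}{2\sigma_3}.
\]
Substitute this into \eqref{eq:R2}. The operator $V_1+\mu_1^{-1}$ annihilates $\sigma_3$, and the last two terms contribute only negative degrees. By $(*)$, on the cone we have
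\[
2\kappa\Big(1+\frac{\sigma_1}{\mu_1}\Big)-\frac{c_1\mu_3^2}{\mu_1(\mu_3-\mu_1)}=-\frac{\kappa\mu_2\mu_3}{\mu_1^2}.
\]
Since $\mu_2\mu_3=-\mu_1(\mu_2+\mu_3)$ there, this reduces to
\[
\kappa(4\mu_1+\mu_2+\mu_3)(\mu_3-\mu_1)=c_1\mu_3^2.
\]
The point $(2,-1,2)$ of the cone gives $c_1=0$. Then the irreducible cone lies in a union of two planes, which is impossible. This completes Case~2.

\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

Passing to the universal cover, we may assume that $M^n$ is simply connected and fix a unit normal field. The metric is real-analytic by \cite{DG}, so $\nabla\Ric\ne0$ on an open dense subset.

Sections~\ref{s:flat} and~\ref{s:nonflat} show that on each set $\mU$ there are at most two distinct nonzero principal curvatures. By Section~\ref{s:two} and Lemma~\ref{l:null}, every point of some open dense subset $M'\subset M^n$ has a neighbourhood of the form $N^r\times\br^{n-r}$. Here $3\le r\le n$, and $N^r$ has two distinct nonzero principal curvatures, of multiplicities $1$ and $r-1$.

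Let $r$ be the least rank that occurs on $M'$. If $r<n$, then $\kappa=0$, and some open subset carries $n-r$ orthonormal parallel vector fields. On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{Nom}, and by analyticity the extensions $Y_1,\dots,Y_{n-r}$ are parallel. They are annihilated by the curvature tensor. On $M'$, where $S$ has rank at least $2$, the Gauss equation then gives $SY_j=0$. By continuity, $SY_j=0$ everywhere. So the $Y_j$ are constant vectors of $\br^{n+1}$, the hypersurface is a cylinder $N^r\times\br^{n-r}$ near each of its points, and the rank equals $r$ throughout $M'$.

Let $S_0$ be the restriction of $S$ to the orthogonal complement of the $Y_j$, with $S_0=S$ if $r=n$. By continuity, at every point $S_0$ has an eigenvalue $\mu_2$ of multiplicity at least $r-1$. As $r\ge3$, it is the second of the eigenvalues listed in increasing order, and so is continuous. Hence $\mu_1=H-(r-1)\mu_2$ and $\delta=\mu_2(\mu_2-\mu_1)$ are continuous on $M^n$, and $\delta\ne0$ on $M'$.

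Let $\mW$ be a connected component of the set $\{\delta\ne0\}$, and suppose that $\mW\ne M^n$. Then there is a path of finite length that lies in $\mW$ except for its endpoint, at which $\delta=0$. The function $\delta$ is bounded on this path, so by Lemma~\ref{l:rot}(b) the gradient of $\log|\delta|$ is bounded along it. Then $\log|\delta|$ cannot tend to $-\infty$, a contradiction. Thus $\mW=M^n$.

The Ricci tensor is not parallel on any open subset. So by Lemma~\ref{l:rot}(a), every point has a neighbourhood lying on a hypersurface from Example~\ref{ex:rot} if $r=n$, or from Example~\ref{ex:cyl} if $r<n$. Any open piece of such a hypersurface determines its group of rotations and the maximal extension of its real-analytic profile curve. Since $M^n$ is connected, all these neighbourhoods lie on the same hypersurface. This proves Theorem~\ref{th:main}. \qed

\end{document}
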